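# Interpolation with a Function Parameter and Quasi-Equivalence of Bases in Power Köthe Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all bases of a nuclear power Köthe space of the first type are quasi-equivalent, and we classify these spaces up to isomorphism. This solves Zahariuta's problem for a class that contains all tensor products of nuclear power series spaces. In every nuclear Fréchet space with the properties $(\underline{DN})$ and $(\Omega)$, we prove quasi-equivalence and Bessaga's conjecture up to multiplicity two. Both hold exactly if the space is isomorphic to its square. The main tool is an elementary interpolation of weights with a function parameter.

## Introduction

A basis turns a nuclear Fréchet space into a sequence space described by a matrix of weights. It is natural to ask how far the space determines this matrix. Two bases are called *quasi-equivalent* if one is obtained from the other by a permutation, a normalization and an automorphism.

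Dragilev [7] discovered that all bases in the space of holomorphic functions on a disc are quasi-equivalent. Mityagin [13] extended this to nuclear power series spaces, and Crone and Robinson [6] and Kondakov [10] to nuclear spaces with a regular basis. Zahariuta [16] treated Cartesian products of power series spaces of finite and infinite type. Bessaga [3] conjectured that a basis of a complemented subspace is quasi-equivalent to a part of the basis of the whole space.

These results rely on a linear ordering of the weights. Here are two cases in which no such ordering is available.

The first is the tensor product of a power series space of finite type with one of infinite type. Its weights depend on two independent parameters. Such products and their coordinate subspaces are Zahariuta's *power Köthe spaces of the first type* [17]. His problem asks whether isomorphic spaces of this class have quasi-equivalent canonical bases. The strongest general results known to us are the multirectangular invariants of Chalov, Terzioğlu and Zahariuta [5]. They count the parameters lying in a union of $m$ rectangles, with distortions that depend on $m$. Quasi-equivalence requires a bound independent of $m$.

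The second is the space $\mathcal O(M)$ of holomorphic functions on a connected Stein manifold. The theorem of Dragilev and Bessaga [3] compares two of its bases by a map with finite fibres, but gives no bound on the size of the fibres.

Our method resembles the one developed for elliptic problems by Mikhailets and Murach [12], who replace the number parameter of interpolation by a function suited to the question. An operator on a Fréchet space loses smoothness. With our function parameter, this loss costs only two terms of a sum, however many norms are interpolated. The gain on an unwanted matrix entry is collected over as many terms as we wish.

Section 1 states the results. Section 2 constructs the parameter and bounds the fibres by two. Section 3 removes the multiplicity for spaces of the first type.

## 1. Power Köthe spaces

### 1.1. Preliminaries and notation

All spaces are complex, and "basis" means Schauder basis. The space $\ell_2(\mu)$ has the norm $(\sum_i|x_i|^2\mu(i)^2)^{1/2}$. We need three known facts.

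**Proposition 1.1** (Dynin–Mityagin, Grothendieck–Pietsch; see [11, §28]). *Let $(e_j)$ be a basis of a nuclear Fréchet space, with coefficient functionals $e_j^*$. For each continuous seminorm $\|\cdot\|$ there is a continuous seminorm $\|\cdot\|'$ such that, with the convention $0/0=0$,*
$$\sum_j|e_j^*(x)|\,\|e_j\|\le\|x\|',\qquad \sum_j\frac{\|e_j\|}{\|e_j\|'}<\infty .$$

**Proposition 1.2** (M. Hall [9]). *A family of finite sets $N(i)$, $i\in I$, has a system of distinct representatives if $|A|\le|\bigcup_{i\in A}N(i)|$ for every finite $A\subset I$.***Proposition 1.3** ([2, Theorem 5.5.3]). *Suppose that an operator is a contraction $\ell_2(\mu_0)\to\ell_2(\nu_0)$ and $\ell_2(\mu_1)\to\ell_2(\nu_1)$. Then it is a contraction $\ell_2(\mu_0^{1-\theta}\mu_1^\theta)\to\ell_2(\nu_0^{1-\theta}\nu_1^\theta)$ for $0<\theta<1$.*

**Definition 1.1.** Let $(f_i)_{i\in I}$ and $(e_j)_{j\in J}$ be bases of nuclear Fréchet spaces. A map $\sig:I\to J$ is *admissible* if there are numbers $t_i>0$ with the following property. For each $p$ there are $q$ and $C$ such that
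$$\|f_i\|_p\le Ct_i\|e_{\sig(i)}\|_q,\qquad t_i\|e_{\sig(i)}\|_p\le C\|f_i\|_q\qquad(i\in I).$$

By Proposition 1.1, the bases are quasi-equivalent exactly when an admissible bijection exists. An admissible injection means that $(f_i)$ is quasi-equivalent to a part of $(e_j)$.

Recall two invariants of a Fréchet space, in which stars denote dual norms.

- $(\underline{DN})$: there is a continuous norm $\|\cdot\|_0$ such that for each $p$ there are $r$, $C$ and $\theta\in(0,1)$ with $\|x\|_p\le C\|x\|_0^{1-\theta}\|x\|_r^\theta$.
- $(\Omega)$: for each $p$ there is $q$ such that for each $r$ there are $C$ and $\theta\in(0,1)$ with $\|y\|_q^*\le C(\|y\|_p^*)^{1-\theta}(\|y\|_r^*)^\theta$.

**Definition 1.2.** Let $I$ be countable, $1\le b_i\le a_i$ and $a_i\to\infty$. The *power Köthe space of the first type* is
$$K(a,b)=\bigcap_{p\ge1}\ell_2(\mu_p),\qquad \mu_p(i)=\exp(pb_i-a_i/p).$$
We write $\lambda_i=b_i/a_i$.

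The restriction $1\le b_i\le a_i$ is only a normalization: replacing nonnegative $(a,b)$ by $(a+b+1,b+1)$ does not change the space. In the nuclear case one may use $\ell_1$ instead of $\ell_2$. The tensor product $\Lambda_0(\alpha)\hat\otimes\Lambda_\infty(\beta)$ corresponds to the pairs $(\alpha_m,\beta_n)$.

For fixed $p<r$ we have $\log(\mu_r/\mu_p)\asymp a$. By Hölder's inequality, $K(a,b)$ therefore has $(\underline{DN})$ and $(\Omega)$.

### 1.2. Main results

**Theorem 1.1.** *In a nuclear power Köthe space of the first type, all bases are quasi-equivalent. In particular, this holds in every tensor product of nuclear power series spaces.*

**Theorem 1.2.** *For spaces $K(a,b)$ and $K(a',b')$ with index sets $I$ and $J$, the following are equivalent.*

1. *The spaces are isomorphic.*
2. *There is a bijection $\sig:I\to J$ such that $a'_{\sig(i)}\asymp a_i$ and, for every sequence $(i_n)$, one has $\lambda_{i_n}\to0$ if and only if $\lambda'_{\sig(i_n)}\to0$.*
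3. *Some bijection between the unit vectors extends to an isomorphism.*

**Theorem 1.3.** *Let $E$ be a nuclear Fréchet space with $(\underline{DN})$, $(\Omega)$ and a basis $(e_j)_{j\in J}$. Let $(f_i)_{i\in I}$ be a basis of a complemented subspace $F\subset E$. Then there is an admissible map $I\to J$ that takes each value at most twice.*

**Theorem 1.4.** *Suppose in addition that $E\times E\cong E$. Then $(f_i)$ is quasi-equivalent to a part of $(e_j)$, and all bases of $E$ are quasi-equivalent.*

For a connected Stein manifold $M$, the space $\mathcal O(M)$ is nuclear and has $(\underline{DN})$ and $(\Omega)$; see [1]. Theorem 1.3 thus applies whenever $\mathcal O(M)$ has a basis. Theorem 1.4 applies if, moreover, $M$ has a disc or $\mathbb C$ as a factor. Indeed, the formula $g(z,w^2)+wh(z,w^2)$ then identifies $\mathcal O(M)^2$ with $\mathcal O(M)$.

## 2. Interpolation with a function parameter

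Here we prove Theorems 1.3 and 1.4. We regard $I$ and $J$ as disjoint and put
$$x_i=f_i,\quad x_i^*=f_i^*\circ P\quad(i\in I),\qquad x_j=e_j,\quad x_j^*=e_j^*\quad(j\in J),$$
where $P$ is a projector of $E$ onto $F$.

### 2.1. Choice of norms

**Lemma 2.1.** *There is an increasing fundamental sequence of norms $\|\cdot\|_p$, $p\ge0$, on $E$ with the following properties. Normalize $\|x_k\|_0=1$ and put $z_k=\log\|x_k\|_1$. Then $z_k\ge1$ and $z_k\to\infty$. There are constants $C_p\ge2$, and numbers $\epsilon_k>0$ with $\sum_k\epsilon_k\le1/2$, such that for all $k,l\in I\cup J$*
$$\log\|x_k\|_p\le C_pz_k,\qquad \log\frac{\|x_k\|_{p+1}}{\|x_k\|_p}\ge\frac{z_k}{C_p},\tag{2.1}$$
$$|x_l^*(x_k)|\,\|x_l\|_p\le\epsilon_k\epsilon_l\|x_k\|_{p+1}.\tag{2.2}$$

**Proof.** Let $|\cdot|_0$ be the norm in $(\underline{DN})$. By Proposition 1.1 we can choose inductively an increasing fundamental sequence $|\cdot|_p$ satisfying
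$$\sum_k\frac{|x_k|_p}{|x_k|_{p+1}}\le2^{-p-2},\qquad |x_k^*(x)|\,|x_k|_p\le|x|_{p+1}.\tag{2.3}$$
We also arrange that $(\underline{DN})$ holds with $r=p+1$, and that $(\Omega)$ holds for $p=1$ with $q=2$. All these requirements survive an increase of the norm being chosen.

Normalize $|x_k|_0=1$ and put $w_k(p)=\log|x_k|_p$. The increments of $w_k$ exceed $1$. Property $(\underline{DN})$ gives $w_k(p)\le\log C+\theta w_k(p+1)$, and hence
$$w_k(p)\le D_p\bigl(w_k(p+1)-w_k(p)\bigr).$$
By (2.3), $|x_k^*|^*_{r+1}\le1/|x_k|_r$. Property $(\Omega)$ therefore gives
$$1\le|x_k^*|_2^*\,|x_k|_2\le C|x_k|_r^{-\theta}|x_k|_2,$$
so $w_k(r)\le D_r'w_k(2)$. The constants $D_p$ and $D_r'$ do not depend on $k$.

Set $\|\cdot\|_p=|\cdot|_{3p}$ and $\epsilon_k=\sup_p|x_k|_p/|x_k|_{p+1}$. The two estimates above imply (2.1). Next,
$$|x_l^*(x_k)|\,|x_l|_{3p}\le\epsilon_l|x_k^*\!{}_{\phantom k}(x_k)|\,|x_k|_{3p+2}\le\epsilon_l\epsilon_k|x_k|_{3p+3},$$
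because $|x_l|_{3p}\le\epsilon_l|x_l|_{3p+1}$, (2.3) holds, and $x_k^*(x_k)=1$. This is (2.2). Finally, $e^{-z_k}\le\epsilon_k\to0$. Lemma 2.1 is proved.

Define
$$q(2)=3+\lceil2C_2\rceil,\qquad \varkappa=C_{q(2)}\max\{C_1,C_{q(2)+2}\},$$
$$q(p)=p+1+\bigl\lceil2C_p\exp(\varkappa^2C_{p+1})\bigr\rceil\qquad(p\ge3).$$
For $i\in I$ and $j\in J$ put $t_{ij}=|x_j^*(x_i)|/(\epsilon_i\epsilon_j)$. By (2.2),
$$t_{ij}\|x_j\|_r\le\|x_i\|_{r+1}\qquad(r\ge0).\tag{2.4}$$
Let $N(i)$ be the set of $j\in J$ for which the converse inequalities
$$\|x_i\|_p\le t_{ij}\|x_j\|_{q(p)}\tag{2.5}$$
hold for all $p\ge2$. Every map $\sig$ with $\sig(i)\in N(i)$ is admissible.

**Lemma 2.2.** *If (2.5) holds for $p=2$, then $\varkappa^{-1}z_i\le z_j\le\varkappa z_i$. For fixed $i$, only finitely many $j$ have this property.*

**Proof.** Put $q=q(2)$ and $\gamma(r)=\log(t_{ij}\|x_j\|_r)$. By (2.1), (2.4) and (2.5),
$$C_qz_j\ge\gamma(q)-\gamma(0)\ge\log\|x_i\|_2-\log\|x_i\|_1\ge z_i/C_1 .$$
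Since $\gamma(q)\ge0$, we also have
$$z_j/C_q\le\gamma(q+1)-\gamma(q)\le\log\|x_i\|_{q+2}\le C_{q+2}z_i .$$
The last assertion follows from $z_j\to\infty$. Lemma 2.2 is proved.

### 2.2. The function parameter

Fix $\tau>0$ and an integer $L\ge3$. Our interpolation parameter is
$$\psi(s_3,\dots,s_L)=\Bigl(\sum_{r=3}^Ls_r^{-1/\tau}\Bigr)^{-\tau}.$$
It increases in each variable and is homogeneous of degree one. It defines the weights
$$u_i=\psi(\|x_i\|_3,\dots,\|x_i\|_L),\qquad v_j=\psi(\|x_j\|_4,\dots,\|x_j\|_{L+1}).$$
Inequality (2.2) interpolates to
$$|x_i^*(x_j)|\,u_i\le\epsilon_i\epsilon_jv_j.\tag{2.6}$$
Thus the matrix of $P$ is a contraction $\ell_2(v)\to\ell_2(u)$. The next lemma shows that the unwanted entries of the embedding $F\subset E$ give a contraction in the opposite direction.

**Lemma 2.3.** *Let $\tau\le z_i<\varkappa^2\tau$. Suppose that (2.5) fails for some $p\ge2$ with $q(p)\le L$. Then $t_{ij}v_j\le u_i$.*

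**Proof.** We may assume $t_{ij}>0$. Put
$$\xi_r=\|x_i\|_r^{-1/\tau},\qquad \eta_r=(t_{ij}\|x_j\|_r)^{-1/\tau}.$$
Both sequences decrease. We have to show that $\sum_{r=3}^L(\eta_{r+1}-\xi_r)\ge0$.

By (2.4), $\eta_{r+1}\ge\xi_{r+2}$ for all $r$. For $p+1\le r\le q(p)-1$, the failure of (2.5) gives $\eta_{r+1}\ge\xi_p$, while $\xi_{r+2}\le\xi_{p+1}$. Also $\sum_{r=3}^L(\xi_r-\xi_{r+2})\le2\xi_3$. Consequently,
$$\sum_{r=3}^L(\eta_{r+1}-\xi_r)\ge(q(p)-p-1)(\xi_p-\xi_{p+1})-2\xi_3.\tag{2.7}$$
By (2.1) and $z_i\ge\tau$ we have $\xi_p\ge e^{1/C_p}\xi_{p+1}$, so $\xi_p-\xi_{p+1}\ge\xi_{p+1}/C_p$.

If $p=2$, then $\xi_{p+1}=\xi_3$. If $p\ge3$, then (2.1) and $z_i<\varkappa^2\tau$ give $\xi_{p+1}\ge\exp(-\varkappa^2C_{p+1})$, while $\xi_3\le1$. In both cases the choice of $q(p)$ makes the right side of (2.7) nonnegative. Lemma 2.3 is proved.

**Remark 2.1.** The loss $2\xi_3$ in (2.7) does not depend on $L$. For this reason one function $q$ serves for any number of norms.

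### 2.3. Proofs of Theorems 1.3 and 1.4

**Proof of Theorem 1.3.** For $n\ge0$ let $I_n=\{i\in I:\varkappa^{2n}\le z_i<\varkappa^{2n+2}\}$. Take a finite set $A\subset I_n$ and put $N(A)=\bigcup_{i\in A}N(i)$. We claim that $|A|\le|N(A)|$.

By Lemma 2.2, the condition $p=2$ leaves only finitely many pairs $(i,j)\in A\times J$. Hence there is $L$ such that every pair with $i\in A$ and $j\notin N(i)$ violates (2.5) for some $p$ with $q(p)\le L$. Use this $L$ and $\tau=\varkappa^{2n}$ to define $u$ and $v$.

For $i,k\in A$, expansion in the basis of $E$ gives
$$\delta_{ki}=\sum_{j\in N(A)}x_k^*(x_j)x_j^*(x_i)+\sum_{j\notin N(A)}x_k^*(x_j)x_j^*(x_i)=:Y_{ki}+X_{ki}.$$
By (2.6) and Lemma 2.3,
$$|X_{ki}|\,u_k\le\sum_{j\notin N(A)}\epsilon_k\epsilon_jv_j\cdot\epsilon_i\epsilon_jt_{ij}\le\epsilon_k\epsilon_iu_i .$$
The Hilbert–Schmidt norm of $X$ in $\ell_2(u)$ is therefore at most $\sum_i\epsilon_i^2<1$. So $Y=1-X$ is invertible. Since $Y$ factors through $\mathbb C^{N(A)}$, the claim follows.

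Proposition 1.2 now gives a map $\sig$ with $\sig(i)\in N(i)$ that is injective on each $I_n$. It is admissible. If $\sig(i)=j$, then $z_i\in[z_j/\varkappa,\varkappa z_j]$ by Lemma 2.2. This interval meets at most two of the ranges defining the sets $I_n$. Theorem 1.3 is proved.

**Proof of Theorem 1.4.** The space $F\times F$ is isomorphic to a complemented subspace of $E$. Theorem 1.3 gives an admissible map $\sig:I\times\{1,2\}\to J$ whose fibres have at most two points. The sets $\{\sig(i,1),\sig(i,2)\}$ then satisfy the condition of Proposition 1.2. Their distinct representatives define an admissible injection $I\to J$.

If $F=E$, there is also an admissible injection $J\to I$. The Cantor–Bernstein construction gives a bijection that agrees at each point with the first injection or with the inverse of the second. This bijection is admissible. Theorem 1.4 is proved.

## 3. Spaces of the first type

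We now consider an isomorphism $T:K(a,b)\to K(a',b')$. We cut the spaces according to the size of $\lambda$, and then compare the pieces by their singular numbers.

### 3.1. Block form of an isomorphism

Regard $a$, $b$, $\lambda$ and $\mu_p$ as functions on the disjoint union $I\cup J$. On the product of the two spaces consider
$$W(x,y)=(T^{-1}y,Tx),\qquad W^2=1.$$
Since $\mu_{p+c}\ge e^c\mu_p$, constants can be absorbed by increasing $p$. Thus for each $p$ there is $\phi(p)>p$ such that $W:\ell_2(\mu_{\phi(p)})\to\ell_2(\mu_p)$ is a contraction. Put
$$p_0=1,\qquad p_{s+1}=\phi(p_s),\qquad H_s=\ell_2(\mu_{p_s}),\qquad c_s=1/p_s-1/p_{s+1}.$$
Then $W:H_{s+1}\to H_s$ is a contraction, and
$$\mu_{p_{s+1}}\ge e^{c_sa}\mu_{p_s},\qquad e^{-a}\le\mu_p\le e^{pa}.\tag{3.1}$$

**Lemma 3.1.** *Let $N\in\mathbb N$ and $\delta,\varepsilon>0$. There is $\varepsilon'\in(0,\varepsilon/2)$ such that the operator $\mathbf 1_{\{\lambda>\varepsilon\}}W\mathbf 1_{\{\lambda\le\varepsilon'\}}$ has norm at most $\delta$ from $H_2$ to $H_N$.*

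**Proof.** Put $\theta=c_1/4$ and choose $p$ with $\theta p\varepsilon\ge p_N+1$. By Proposition 1.3, $W$ is a contraction
$$\ell_2\bigl(\mu_{p_1}^{1-\theta}\mu_{\phi(p)}^\theta\bigr)\to\ell_2\bigl(\mu_1^{1-\theta}\mu_p^\theta\bigr).$$
On $\{\lambda>\varepsilon\}$ the target weight is at least $e^{\theta pb-a}\ge e^{p_Na}\ge\mu_{p_N}$.

Let $\varepsilon'\le1/\phi(p)$. On $\{\lambda\le\varepsilon'\}$ we have $\mu_{\phi(p)}\le e^a\le e^{2a}\mu_{p_1}$ and $a\ge1/\varepsilon'$. There the source weight is at most
$$e^{2\theta a}\mu_{p_1}\le e^{-c_1a/2}\mu_{p_2}\le e^{-c_1/(2\varepsilon')}\mu_{p_2}.$$
It remains to take $\varepsilon'$ small. Lemma 3.1 is proved.

The numbers $N$ and $\delta$ will be fixed below. Starting from $\varepsilon_0=1$, use Lemma 3.1 to define $\varepsilon_{m+1}=\varepsilon_m'$. An index has *level* $m$ if $\varepsilon_{m+1}<\lambda\le\varepsilon_m$.

For $m\ge-1$ let $B_m$ be the set of indices of levels $m$ and $m+1$, taken in $I$ for even $m$ and in $J$ for odd $m$. These sets partition $I\cup J$. Let $\Pi_m$ be the coordinate projector onto $B_m$, with $\Pi_m=0$ for $m<-1$. The symbols $\Pi_{\le m}$ and $\Pi_{\ge m}$ have the obvious meaning. By construction,
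$$\Pi_lW\Pi_m=0\quad(l-m\text{ even}),\qquad \|\Pi_{\le m-3}W\Pi_{\ge m}\|_{H_2\to H_N}\le\delta.\tag{3.2}$$

### 3.2. Construction of projectors

Call an operator $A$ *tame* if $\|A\|_{H_{s+k}\to H_s}\le C$ for $0\le s\le N-k$. Call it *negligible* if $\|A\|_{H_k\to H_{N-k}}\le C\delta$. Here $k$ and $C$ are absolute constants, independent of $m$, $N$ and $\delta$. We write $A\approx B$ if $A-B$ is negligible.

Sums and products of tame operators are tame, and negligible operators are tame. The product of a negligible and a tame operator, in either order, is negligible.

If $K$ is negligible and $N\ge2k$, then $\|K^n\|_{H_k\to H_{N-k}}\le(C\delta)^n$ for $n\ge1$. For small $\delta$, the power series for $(1-K)^{-1}-1$ and $(1-4K)^{-1/2}-1$ therefore define negligible operators.

Each of these operations may enlarge $k$ and $C$, but we perform only a fixed finite number of them. We first choose $k$ and $C$ to serve for all the steps. We then fix $N$ sufficiently large and $\delta$ sufficiently small.

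We say that $A$ *factors through* $B$ if $B$ is tame and $A=XBY$ with tame $X$ and $Y$.

**Lemma 3.2.** *There are tame projectors $Q_m$ and $R_m$ acting on the coordinates $B_m$, with $Q_m+R_m=\Pi_m$ and $Q_{-1}=0$. For $m\ge0$, each of $Q_m$ and $R_{m-1}$ factors through the other.*

**Proof.** Put $d_m=\Pi_{m-1}W\Pi_m$ and $h_m=\Pi_mW\Pi_{m-1}$. We expand the identities $\Pi_mW^2\Pi_m=\Pi_m$ and $\Pi_{m-1}W^2\Pi_{m+1}=0$.

In the first, insert $\Pi_{\le m-3}+\Pi_{m-1}+\Pi_{m+1}+\Pi_{\ge m+3}$ between the two factors $W$. In the second, insert $\Pi_{\le m-2}+\Pi_m+\Pi_{\ge m+2}$. By (3.2), the omitted blocks contribute zero and the outer terms are negligible. Thus
$$h_md_m+d_{m+1}h_{m+1}\approx\Pi_m,\qquad d_md_{m+1}\approx0.\tag{3.3}$$

Work on the coordinates $B_m$ and put $G=h_md_m$. By (3.3),
$$K:=G-G^2\approx h_md_md_{m+1}h_{m+1}\approx0 .$$
Since $(2G-1)^2=1-4K$, the operator
$$Q_m=\tfrac12+\bigl(G-\tfrac12\bigr)(1-4K)^{-1/2}$$
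is a projector, and $Q_m\approx h_md_m$. As $d_{-1}=0$, we have $Q_{-1}=0$. Put $R_m=\Pi_m-Q_m$. Then $R_{m-1}\approx d_mh_m$ by (3.3).

It follows that
$$Z:=Q_mh_mR_{m-1}d_mQ_m\approx Q_m(h_md_m)^2Q_m\approx Q_m.$$
Hence $Z=(1-K')Q_m$, where $K'=Q_m-Z$ is negligible. So $Q_m=(1-K')^{-1}Z$ factors through $R_{m-1}$.

The converse follows in the same way from $R_{m-1}d_mQ_mh_mR_{m-1}\approx R_{m-1}$. Lemma 3.2 is proved.

### 3.3. Singular numbers

A tame operator $A$ is compact from $H_N$ to $H_0$, since $a\to\infty$. Let $s_n(A)$ be its nonzero singular numbers in this pair of spaces. Let $\Sigma(A)$ be the finite or infinite nondecreasing list of the numbers
$$\max\{1,\log(1/s_n(A))\}.$$
For $t>1$, denote by $\nu(A,t)$ the number of its terms that are less than $t$. This is the least rank of an operator $D$ with $\|A-D\|_{H_N\to H_0}\le e^{-t}$.

**Lemma 3.3.** *There is a constant $M$ with the following property. If $A$ and $B$ factor through each other, then $\Sigma(A)$ and $\Sigma(B)$ have the same length, and the ratios of their corresponding terms lie in $[1/M,M]$.*

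**Proof.** Let $A=XBY$ and $t>1$. Put $c=\min_{s<N}c_s$, and let $\Pi$ be the coordinate projector onto $\{a\le\rho t\}$. By (3.1),
$$\|1-\Pi\|_{H_{s+1}\to H_s}\le e^{-c\rho t}\quad(s<N),\qquad \|\Pi\|_{H_0\to H_N}\le e^{(p_N+1)\rho t}.$$
Choose $D$ of rank $\nu(B,Mt)$ with $\|B-D\|_{H_N\to H_0}\le e^{-Mt}$. We have
$$A-X\Pi D\Pi Y=X(1-\Pi)BY+X\Pi B(1-\Pi)Y+X\Pi(B-D)\Pi Y.$$
The norm of this operator from $H_N$ to $H_0$ is at most
$$C'\bigl(e^{-c\rho t}+e^{2(p_N+1)\rho t-Mt}\bigr),$$
with an absolute constant $C'$. Choose $\rho$, and then $M$, so that this is at most $e^{-t}$ for all $t>1$.

We obtain $\nu(A,t)\le\nu(B,Mt)$, and the same holds with $A$ and $B$ interchanged. These two inequalities give the assertion. Lemma 3.3 is proved.

### 3.4. Proofs of Theorems 1.1 and 1.2

**Proof of Theorem 1.2.** (1)⇒(2). The operators $\Pi_m$ and $Q_m\oplus R_m$ factor through each other, because
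$$\Pi_m=\begin{pmatrix}\Pi_m&\Pi_m\end{pmatrix}(Q_m\oplus R_m)\begin{pmatrix}\Pi_m\\ \Pi_m\end{pmatrix},\qquad 
Q_m\oplus R_m=\begin{pmatrix}Q_m\\ R_m\end{pmatrix}\Pi_m\begin{pmatrix}Q_m&R_m\end{pmatrix}.$$
Here $Q_m\oplus R_m$ acts on two copies of the coordinates $B_m$.

The list $\Sigma(Q_m\oplus R_m)$ is the union of $\Sigma(Q_m)$ and $\Sigma(R_m)$, with multiplicities. The list $\Sigma(\Pi_m)$ consists of the numbers
$$\max\{1,\log(\mu_{p_N}(i)/\mu_1(i))\}\asymp a_i,\qquad i\in B_m.$$
By Lemma 3.3, we can split $B_m=B_m^-\sqcup B_m^+$, with $B_m^-$ in bijection with $\Sigma(Q_m)$ and $B_m^+$ with $\Sigma(R_m)$. Each $a_i$ is comparable with the term assigned to it, uniformly in $m$. In particular, $B_{-1}^-=\varnothing$.

Lemmas 3.2 and 3.3 now give bijections $B_{m-1}^+\to B_m^-$ for all $m\ge0$. They preserve $a$ up to a common constant factor. Consecutive blocks lie on opposite sides of the union $I\cup J$, so these bijections combine into one bijection $\sig:I\to J$ with $a'_{\sig(i)}\asymp a_i$.

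This bijection changes the level by at most two. Along any sequence of indices, $\lambda$ tends to zero exactly when the level tends to infinity. This proves (2).

(2)⇒(3). Write $a',b',\lambda'$ for the values at $\sig(i)$, and suppose $a/M\le a'\le Ma$. Fix $p$. If $\lambda'\le1/(2p^2)$, then
$$pb'-a'/p\le-a/(2pM)\le qb-a/q\qquad\text{for }q\ge2pM.$$
For the remaining indices, (2) gives $\lambda\ge\eta$ with some $\eta=\eta(p)>0$. Then
$$pb'-a'/p\le pMa\le(q\eta-1)a\le qb-a/q$$
for sufficiently large $q$. Thus the permutation of coordinates is continuous. By symmetry, so is its inverse.

(3)⇒(1) is immediate. Theorem 1.2 is proved.

**Proof of Theorem 1.1.** Let $(f_i)$ be a basis of a nuclear space $K(a,b)$. Theorem 1.3 gives an admissible map $\sig$ from $(f_i)$ to the unit vector basis, with fibres of at most two points.

The space $K(a\circ\sig,b\circ\sig)$ is a coordinate subspace of $K(a,b)^2$, so it is nuclear and of the first type. By admissibility and Proposition 1.1, some isomorphism of $K(a,b)$ onto it takes the vectors $f_i$ to multiples of the unit vectors.

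By Theorem 1.2, the unit vector bases of these two spaces are quasi-equivalent. Hence $(f_i)$ is quasi-equivalent to the unit vector basis of $K(a,b)$. Theorem 1.1 is proved.

## 4. Notes and comments

**On Section 1.** The survey [17] describes power Köthe spaces and their invariants. Bessaga's conjecture is proved in [8] for regular nuclear spaces of class $(d_1)$, together with the existence of bases in their complemented subspaces. Our theorems require no regularity, but Theorems 1.3 and 1.4 assume that the subspace has a basis.

We do not decide whether the multiplicity two in Theorem 1.3 can always be removed. We remove it when $E\times E\cong E$, and when $F=E$ is of the first type.

**On Section 2.** The idea of fitting a function parameter to the problem appears in [12, §1.1], where it is applied to pairs of Hilbert spaces. Our parameter depends on many weights. Nuclearity reduces the interpolation property we need to the elementary inequality (2.6).

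Mityagin [14] introduced the Hall–König theorem into the study of bases in Hilbert scales. Bjerkevik [4] verifies Hall's condition for persistence modules by showing that a matrix which factors through the set of neighbours is invertible. The proof of Theorem 1.3 follows that pattern, with Lemma 2.3 replacing his triangularity argument.

**On Section 3.** Lemma 3.1 is a quantitative relative of Zahariuta's theorem [16] that operators from Montel power series spaces of finite type to those of infinite type are compact. Cutting an almost banded isomorphism into projectors is a device of bounded $K$-theory; see Pedersen [15]. The lists $\Sigma(A)$ are a form of the diametral dimension [13]. Applying them to each projector separately gives constants that do not depend on the number of levels.
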